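# Left-orders, taut foliations, and Dehn surgery on alternating links

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clay and Lu found a region of non-left-orderable surgeries on a family of two-component alternating links. We prove that, for every non-split alternating link, no surgery in the interior of the L-space region has left-orderable fundamental group. For all sufficiently long surgeries on a hyperbolic alternating link, we show that left-orderability forces a taut foliation. Both results come from a construction of taut foliations from left-orders that works in any Heegaard genus. We also obtain the whole non-left-orderable region predicted by Clay and Lu, and extend it to links with arbitrarily many components.

## 1. Introduction

Call a group *LO* if it is nontrivial and left-orderable. The L-space conjecture predicts that three properties of an irreducible rational homology sphere M are equivalent: π₁M is LO; M has a co-orientable taut foliation; M is not an L-space. The second implies the third [OS1, Bo, KR]. This paper concerns the implications from the first property to the other two.

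Let X be the exterior of an m-component link in S³. Write X(**r**) for the filling along a multislope **r** ∈ (ℚP¹)ᵐ. Let 𝓛(X) be the set of L-space multislopes, and let 𝓛°(X) be its interior in the topology induced from (ℝP¹)ᵐ.

### Previous results

Clay and Lu [CL] study the alternating pretzel links 𝕃ₙ = P(2,2,2n+1), whose components are T(2,2n+1) and an unknot. They prove that surgeries in (2n+2,∞) × (2,∞) are not LO. They predict the region [2n+1,∞) × [1,∞), and obtain it for n = 0.

The strongest general result is due to T. Li [Li], following work of S. Rasmussen: a closed orientable irreducible 3-manifold of Heegaard genus two with LO group has a co-orientable taut foliation. This covers surgeries on links of tunnel number one, including the two-bridge links studied in [SZ, LN].

Nie [N1, N2] proved that L-space surgeries on (1,1)-knots and on certain satellites are not LO, using his two-part property (D). Clay, Lu and Staruch [CLS] established a version of one of the two parts for many more knots. L-spaces are also known not to have LO groups when they are graph manifolds [BC, HRRW], double branched covers of alternating links [BGW], or strong L-spaces [LL].

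### New results

**Theorem A.** *Let L = L₁ ∪ … ∪ Lₘ be a nontrivial non-split alternating link with exterior X.*

1. *If **r** ∈ 𝓛°(X), then π₁X(**r**) is not LO.*
2. *Let X(**r**) be a rational homology sphere with LO group, where rᵢ = pᵢ/qᵢ in lowest terms. Then X(**r**) has a co-orientable taut foliation, and so is not an L-space, in each of the following cases:*
   - *(a) pᵢ + qᵢ·lk(Lᵢ, L∖Lᵢ) is even for every i;*
   - *(b) L is hyperbolic and each rᵢ lies outside a finite set depending only on L.*

There is no restriction on the number of components or on the tunnel number.

Next, let σ be a positive crossing of two parallel strands. The *ring tangle* is the 4-braid σ₁²σ₃² with its two middle strands capped off at the top and at the bottom. It consists of two strands and an unknotted ring clasping both. Let 𝕃ₙ,ₖ be the braid closure of k ring tangles followed by σ²ⁿ⁺¹. Its components are T(2,2n+1) and k rings, and 𝕃ₙ,₁ = 𝕃ₙ.

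**Theorem B.** *Let n ≥ 0 and k ≥ 1. Perform surgery on 𝕃ₙ,ₖ with rational slope r₀ ≥ 2n+2k−1 on T(2,2n+1) and rational slopes r₁, …, rₖ ≥ 1 on the rings. The resulting group is not LO.*

For k = 1 this is the whole closed region predicted in [CL]. That case has two-generator groups and could also be approached through Li's theorem. The general case cannot: all linking numbers vanish, so the Heegaard genus is at least k+1 when all numerators are even.

The bound on r₀ is optimal. Taking r₁ = … = rₖ = 1 gives r₀-surgery on T(2,2n+2k+1), which is LO for r₀ < 2n+2k−1 by the Seifert case of the conjecture [BGW].

Theorem A follows from a general criterion, whose terms are defined in §2.

**Theorem C.** *Let M be a rational homology sphere with a handle decomposition and a matching, none of whose bad loops is null-homotopic in M. If π₁M is LO, then M has a co-orientable taut foliation.*

**Corollary D.** *Let K ⊂ S³ be a nontrivial knot with a positive L-space surgery. Suppose K has a doubly pointed Heegaard diagram, of any genus, whose number of generators equals the rank of $\widehat{HFK}(K)$. Then π₁S³ᵣ(K) is not LO for r > 2g(K)−1.*

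For genus one diagrams, Corollary D is contained in [N2].

We do not prove the converse implications. For a general alternating link we also do not treat all boundary points of 𝓛(X).

### Method

Left-orders are known to produce laminations and singular foliations [Li, Zh, BHW]; compare also [Du]. The difficulty is to control the complementary regions. We use a degree argument to choose a fundamental domain adapted to the order. For this choice the complementary region is a rational homology product, and Gabai's theorem fills it in. Theorem B has an independent elementary proof, given in §7.

## 2. Matchings and bad loops

All handle decompositions are standard: handles are attached in order of index, handles of equal index are disjoint, and 2-handles run over 1-handles in product strips. Orient the cores.

An *incidence* is a point where the attaching sphere of a j-handle meets the belt sphere of a (j−1)-handle. It has a sign, and it determines a path between the centres of the two handles. Each entry of the boundary matrix ∂ⱼ is a sum of such signs.

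A *matching* is a set of incidences that involves every handle exactly once. In each matched pair, the handle of larger index is *upper* and the other is *lower*. Two matchings have the same *type* if they have the same upper handles.

Fix a matching. Let Aⱼ be the square submatrix of ∂ⱼ from upper j-handles to lower (j−1)-handles, as in Turaev's τ-chains [Tu]. Expanding the determinants gives

$$\prod_j \det A_j=\sum_{\mathbf m}\operatorname{sgn}(\mathbf m),\tag{1}$$

with one term ±1 for each matching **m** of the given type.

The symmetric difference of two such matchings is a disjoint union of cycles. Switching a matching along one of these cycles, with 2ℓ incidences, multiplies its sign by

$$(-1)^{\ell-1}\cdot(\text{product of the signs of the } 2\ell \text{ incidences}).\tag{2}$$

If this factor is −1, we call the corresponding loop in the manifold a *bad loop*. There are finitely many bad loops, and they depend only on the type. If two matchings have opposite signs, their symmetric difference contains a bad loop.

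## 3. An assignment lemma for left-ordered groups

The next lemma is a non-commutative version of Egerváry's duality theorem for the assignment problem. It is similar in spirit to equilibrium results for matching markets with nonlinear utilities [DG].

A *flow* on a directed graph is a nonnegative function φ on its edges. Write ∂φ(v) for the outflow minus the inflow at v.

**Lemma 1.** *Let G be a countable left-ordered group. Let Γ = (V,E) be a finite connected directed graph without directed cycles, in which each edge e has a label gₑ ∈ G. Let ψ₀ be an integral flow. Then there is u: V → G with*

$$u(v)\ge g_e\,u(w)\qquad\text{for every edge } e:v\to w,$$

*such that the set T of* tight *edges, where equality holds, has two properties:*

1. *T is a connected spanning subgraph;*
2. *T supports an integral flow φ with ∂φ = ∂ψ₀.*

*Proof.* Let G act on ℝ by its dynamic realisation, so that g ↦ g(0) is strictly increasing.

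Choose a flow ψ near ψ₀ that is positive on every edge, and such that b = ∂ψ has nonzero sum on every nonempty proper subset of V. A generic ψ works because Γ is connected. Any flow φ with ∂φ = b then has connected spanning support. It also satisfies φₑ ≤ ‖b‖₁, because Γ has no directed cycles.

Fix v₀ ∈ V and 0 < ε ≤ 1. For θ ∈ [0,1] put $g_e^\theta=(1-\theta)g_e+\theta\,\mathrm{id}$. For x ∈ ℝ^V with $x_{v_0}=0$, define the flow

$$\varphi^\theta_e(x)=\varepsilon^{-1}\max\{0,\;g_e^\theta(x_w)-x_v\}\qquad(e:v\to w).$$

Let Φ_θ(x) be the restriction of b − ∂φ^θ(x) to V∖{v₀}.

If Φ_θ(x) = 0, then ∂φ^θ(x) = b at every vertex, since both sides have total sum zero. Hence

$$0<g_e^\theta(x_w)-x_v\le\varepsilon\|b\|_1$$

along some spanning tree. The point $g_e^\theta(s)$ lies between s and gₑ(s). Moving along the tree from v₀ therefore bounds x, independently of θ and ε.

The map Φ₁ is the gradient of the convex function

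$$\mathcal E(x)=\sum_{e:v\to w}\Big(\tfrac1{2\varepsilon}\max\{0,x_w-x_v\}^2-\psi_e\,(x_w-x_v)\Big).$$

Since every ψₑ is positive, 𝓔(x) → ∞ as |x| → ∞. Thus ⟨Φ₁(x),x⟩ ≥ 𝓔(x) − 𝓔(0) > 0 on large spheres, and Φ₁ has degree one there. By homotopy invariance of degree, Φ₀ has a zero x^ε.

Let ε → 0 along a sequence for which x^ε → x and φ⁰(x^ε) → φ. Then x_v ≥ gₑ(x_w) on all edges, with equality on the support of φ. Also ∂φ = b, so this support is connected and spanning. It follows that x_v = u(v)(0) for unique elements u(v) ∈ G. This u satisfies the inequalities and property 1.

Finally let ψ → ψ₀. Some tight set T occurs infinitely often. The boundaries of flows supported on T form a closed cone, which therefore contains ∂ψ₀. The integrality theorem for network flows gives property 2. ∎

## 4. Constructing the foliation

Homology in §§4–5 has rational coefficients.

Let M be a triangulated rational homology sphere, and suppose G = π₁M is LO. Fix a left-order. Let u be a G-equivariant map from the vertices of the universal cover M̃ to G. Write $Z_{\le1}$, $Z_{<1}$ and $Z_1$ for the full subcomplexes spanned by the vertices with u ≤ 1, u < 1 and u = 1. The finite complex Z₁ contains exactly one lift of each vertex of M.

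**Proposition 2.** *If Z₁ is connected and $H_*(Z_{\le1},Z_{<1})=0$, then M has a co-oriented foliation without compact leaves. In particular this foliation is taut.*

*Proof.* **Step 1: a lamination.** Blow up the orbit of 0 in the dynamic realisation. This gives an action of G on ℝ and an interval I = [s₋,s₊], with s₋ < 0 < s₊, whose translates gI are disjoint and ordered like G.

For s ∈ ℝ, let Fₛ: M̃ → ℝ be affine on simplices, with Fₛ(v) = u(v)⁻¹(s) at each vertex v. For each x, the map s ↦ Fₛ(x) is an increasing homeomorphism of ℝ. Let f(x) be its zero. Then f: M̃ → ℝ is continuous and equivariant, and f(v) = u(v)(0).

For s ∉ G(0), the level set f⁻¹(s) = Fₛ⁻¹(0) is a normal surface. In each tetrahedron it has at most one flat disc, separating the vertices with f < s from those with f > s. Between consecutive vertex values these discs sweep out a product. Hence

$$f^{-1}\Big(\mathbb R\setminus\bigcup_g g(\operatorname{int}I)\Big)$$

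descends to a co-oriented lamination Λ of M.

Suppose Λ has a compact leaf. It crosses some edge, and all its crossings with that edge have the same sign, because f is monotone on lifted edges. The image of Z₁ is connected, contains every vertex, and misses Λ. Closing up the edge in this image gives a loop with nonzero intersection number with the leaf. This contradicts b₁(M) = 0. So Λ has no compact leaves.

**Step 2: the complement.** Put U = f⁻¹(I) and ∂±U = f⁻¹(s±). The interior of U maps homeomorphically onto M∖Λ. By Step 1, ∂U has no compact components.

The sets {f ≤ s₊} and {f ≤ s₋} deformation retract linearly onto $Z_{\le1}$ and $Z_{<1}$. By excision, $H_*(U,\partial_-U)=0$.

In a simplex with no vertex in Z₁, the set U is empty or is the slab between two parallel normal pieces. Only finitely many simplices have a vertex in Z₁. Therefore

$$U=Y\cup(P\times I),\qquad Y\cap(P\times I)=\gamma:=\partial P\times I,$$

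where Y is a compact 3-manifold, P is a surface with compact boundary, and P × {s±} ⊂ ∂±U. Enlarging Y, we may assume that every component of P is noncompact.

Now (Y,γ) is a sutured manifold with R± = Y ∩ ∂±U. Excision gives $H_*(Y,R_-)=0$, and Lefschetz duality gives $H_*(Y,R_+)=0$.

**Step 3: (Y,γ) is taut.** We work with one component of Y at a time. Each of R± is then connected and has nonempty boundary, so H₂(Y) = 0.

Any sphere in Y therefore bounds a compact submanifold of Y. That submanifold is simply connected by van Kampen's theorem, because Y ⊂ M̃. By the Poincaré conjecture it is a ball. So Y is irreducible.

Let R be R₊ or R₋, and let S be a properly embedded surface representing [R] ∈ H₂(Y,γ). Cap off trivial boundary circles of S, join adjacent oppositely oriented boundary circles by annuli, and discard closed components. This does not increase the Thurston norm, and afterwards ∂S consists of one core of each suture.

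The only linear relation among these cores in H₁(Y) = H₁(R) is that their sum vanishes. So S is connected. Next, H¹(Y,γ) ≅ H¹(R,∂R), so the form

$$\langle\alpha\smile\beta,[R]\rangle=\langle\alpha\smile\beta,[S]\rangle$$

on H¹(Y,γ) has rank 2g(R). It factors through H¹(S,∂S), and hence g(S) ≥ g(R).

Thus R is norm-minimising. It is also incompressible, since a compression would produce such an S that is disconnected or has smaller genus.

**Step 4: filling in.** We use Gabai's theorem [Ga, Theorems 4.2 and 5.1]. A connected taut sutured manifold whose sutures are a nonempty union of annuli has a co-oriented foliation with these properties:

- it is tangent to R±;
- it is transverse to γ, with no Reeb annuli in γ;
- every leaf meets a closed transversal or a transverse arc with ends in R₊ ∪ R₋.

Apply this to each component of Y. After an isotopy, the foliation on ∂P × I is a suspension.

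Each component of P is noncompact, so its boundary loops are part of a free basis of its fundamental group. The boundary holonomies therefore extend to a representation in Homeo₊(I). Its suspension extends the foliation over P × I. Together with Λ, this gives a co-oriented foliation of M.

Leaves that meet P × I cover a noncompact surface, so they are noncompact. A compact leaf in the interior of Y would be null-homologous there. It could then meet neither a closed transversal in Y nor a proper transverse arc. So there are no compact leaves. Finally, every noncompact leaf in a closed manifold meets a closed transversal. ∎

The leaves can be smoothed [Ca], so [OS1, Bo, KR] apply and M is not an L-space.

## 5. Proof of Theorem C

Lift the handle decomposition to M̃. For x ∈ M̃, let h(x) be the handle of lowest index containing x. Draw an edge σ → τ between distinct lifted handles whenever h(x) = τ for some x ∈ σ. Every edge lowers the index. The edges that lower it by exactly one are those that come from incidences.

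The quotient Γ by G = π₁M is finite and connected, and has no directed cycles. Choose a lift ṽ of each handle v. Label the edge e: v → w by the element gₑ for which e lifts to ṽ → gₑw̃.

Apply Lemma 1, with ψ₀ equal to one on the edges of the given matching and zero elsewhere. Extend u equivariantly by u(gṽ) = g u(v). Then u(σ) ≥ u(τ) for every edge σ → τ. Call an incidence *tight* if its edge is tight.

**There is a tight matching of the given type.** Suppose the given matching has c pairs. The flow from Lemma 1 decomposes into c directed paths. One path starts at each upper handle and one ends at each lower handle. Their total drop in index is determined by their endpoints, so it equals c. Each path drops the index by at least one. So each path is a single edge coming from a tight incidence.

**All tight matchings of this type have the same sign.** Every handle has a unique lift with u = 1, and tight incidences lift to incidences between these lifts. A cycle of tight incidences therefore lifts to a closed loop in M̃. It is null-homotopic in M, so by hypothesis it is not bad.

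**The relative complex is acyclic.** Let $Z_{\le1}$ and $Z_{<1}$ be the unions of the handles with u ≤ 1 and u < 1. The inequalities for u show that these are sub-handlebodies. Their relative chain complex has one generator for each handle of M, and its boundary map counts the tight incidences.

By (1) and the two preceding paragraphs, all the matrices Aⱼ of this complex are nonsingular. So rank ∂ⱼ is at least the number of upper j-handles, and rank ∂ⱼ₊₁ is at least the number of lower j-handles. Hence $H_*(Z_{\le1},Z_{<1})=0$.

Now triangulate M so that the handles are subcomplexes, and subdivide barycentrically. Give each lifted vertex x the value u(h(x)), which is the least value of a handle containing x. Then $Z_{\le1}$ and $Z_{<1}$ are the full subcomplexes of §4.

The set {x : u(h(x)) = 1} is connected because the tight subgraph is connected. It is a union of open simplices of the original triangulation, and Z₁ is spanned by their barycentres. So Z₁ is connected, and Proposition 2 applies. ∎

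## 6. Dehn fillings

### 6.1 Gluing in solid tori and Seifert pieces

Following Boyer and Clay [BC], for t ≥ 2 let Nₜ be the Seifert manifold over the disc with two singular fibres of invariants 1/t and −1/t. It has a handle decomposition with one 0-handle, two 1-handles and one 2-handle, realising

$$\pi_1N_t=\langle a,b\mid a^tb^{-t}\rangle .$$

The peripheral subgroup is generated by h = aᵗ and λ = b⁻¹a. The kernel of H₁(∂Nₜ;ℤ) → H₁(Nₜ;ℤ) is generated by tλ.

The λ-filling is S¹ × S², and the h-filling is a connected sum of lens spaces. By [RR, Proposition 7.8], every filling other than the λ-filling is an L-space.

**Lemma 3.** *Let X be a link exterior with a handle decomposition and a matching. Form M by gluing a solid torus or a copy of Nₜ to each boundary torus. Then M has a matching whose bad loops are those of X, the cores of the solid tori, and the loops a in the copies of Nₜ.*

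*Proof.* In a solid torus, match the 1-handle with the 0-handle. In Nₜ, match the 1-handle a with the 0-handle, and the 2-handle with b. The t incidences of the 2-handle with b all have the same sign. So in each piece the only bad loop is the core or a.

Attach these decompositions upside down to X, and reorder the handles by an isotopy. Handles of X are attached only to handles of X. In any matching of the combined type, the upper handles of X therefore use up all the lower handles of X. Likewise, the remaining handles are matched within their own pieces. So every such matching is a union of matchings of the pieces. ∎

**Proposition 4.** *Let X be the exterior of a nontrivial non-split link. Suppose X has a matching whose bad loops are all nonzero in H₁(X;ℤ). Then π₁X(**r**) is not LO for any **r** ∈ 𝓛°(X).*

*Proof.* Choose t ≥ 2 so that no bad loop lies in tH₁(X;ℤ). Form W by gluing a copy of Nₜ to each boundary torus, identifying λ with the slope rᵢ. Then W is irreducible and the gluing tori are incompressible.

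*The bad loops of W are essential.* By Mayer–Vietoris, the kernel of H₁(X;ℤ) → H₁(W;ℤ) lies in tH₁(X;ℤ). So the bad loops of X survive. The loops a survive because π₁Nₜ injects into π₁W.

*W is an L-space.* We use the gluing theorem of [HRW]: the union of two manifolds with incompressible torus boundary is an L-space if and only if the interiors of their sets of L-space slopes together contain every slope.

Choose open intervals Jᵢ ∋ rᵢ whose product lies in 𝓛(X). We claim that gluing Nₜ to the first j tori, and filling each remaining torus along any slope in its Jᵢ, gives an L-space. This holds for j = 0.

For the inductive step, leave torus j+1 unfilled and call the result X′. By induction, rⱼ₊₁ is an interior L-space slope of X′. All other slopes are interior L-space slopes of Nₜ. If ∂X′ is incompressible, the gluing theorem proves the claim. Otherwise X′ is the connected sum of a solid torus and an L-space, and the compressing slope is not rⱼ₊₁. The union is then the connected sum of that L-space with an L-space filling of Nₜ.

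*If π₁X(**r**) is LO, so is π₁W.* Let π₁X(**r**) act faithfully on ℝ, and pull the action back to π₁X. Each λ acts trivially. Every orientation-preserving homeomorphism of ℝ has a t-th root, since it is conjugate to a translation on each component of its support. In each Nₜ, send both a and b to the same t-th root of the image of h. This extends the action to π₁W.

So π₁W has an LO quotient. A compact orientable irreducible 3-manifold group with an LO quotient is itself LO [BRW, Theorem 1.1].

If π₁X(**r**) were LO, Lemma 3 and Theorem C would now give a co-orientable taut foliation on the L-space W, which is impossible. ∎

### 6.2 Alternating links

The next lemma is a form of the classical absence of cancellation in the Alexander polynomial of an alternating link, due to Crowell and Murasugi; see [Ka]. The proof uses Kasteleyn's parity count.

**Lemma 5.** *The exterior of a nontrivial non-split alternating link L has a matching whose bad loops all have odd total linking number with L.*

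*Proof.* Take a connected alternating diagram on a sphere S. Position L so that it crosses S exactly once along each edge of the diagram. Use the handle decomposition of the Dehn presentation:

- there is a 0-handle on each side of S;
- there is a 1-handle through each region;
- there is a 2-handle between the two strands at each crossing, running alternately up and down the four adjacent 1-handles.

Orient the 1-handles upward in black regions and downward in white regions. The 2-handles can then be oriented so that all their incidences are positive.

These incidences form the graph in S∖L that joins each crossing to the regions at its four corners. Its faces are quadrilaterals, one for each edge of the diagram. Each face is pierced once by L.

Star two regions that are adjacent along an edge. Declare their 1-handles upper and match them with the 0-handles. The two ways to do so differ by a meridian, which has odd linking number.

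It remains to match the crossings with the unstarred regions. Such matchings are the Kauffman states. One exists: take a spanning tree of the black graph and the dual tree of the white graph, and direct both away from the starred regions.

Let C be a cycle of length 2ℓ in the symmetric difference of two states. The starred vertices are not on C and share a face, so they lie on the same side of C. Let the disc on the other side contain v interior vertices and F faces. Its interior vertices are matched among themselves, so v is even. The closed disc has v+2ℓ vertices and 2F+ℓ edges. Euler's formula gives

$$F=v+\ell-1\equiv \ell-1 \pmod 2 .$$

By (2), C is bad exactly when F is odd. Since lk(C,L) ≡ F (mod 2), the lemma follows. ∎

**Proof of Theorem A.** Part 1 follows from Lemma 5 and Proposition 4.

For part 2, let 𝒮 consist of the bad loops from Lemma 5 and one meridian of each component. This is a finite set of loops with odd total linking number.

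If the core of a filling torus is null-homotopic in X(**r**), then so is the corresponding meridian of L. By Lemma 3 and Theorem C, it therefore suffices to show that no loop of 𝒮 is null-homotopic in X(**r**).

In case (a), total linking number modulo 2 vanishes on every filling slope. It thus defines a homomorphism π₁X(**r**) → ℤ/2 that is nonzero on each loop of 𝒮.

In case (b), the loops of 𝒮 have nontrivial holonomy in the complete hyperbolic structure on X. By Thurston's hyperbolic Dehn filling theorem, the holonomies of the fillings converge to this representation as all the slopes leave finite sets. So every loop of 𝒮 survives once finitely many slopes are excluded on each component. ∎

**Proof of Corollary D.** The diagram gives a handle decomposition of the knot exterior. It has one 0-handle, a 1-handle whose core is a meridian, a 1-handle for each α-curve, and a 2-handle for each β-curve. Match the meridional handle with the 0-handle. The matchings of the remaining handles are the generators of the diagram.

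One bad loop is the meridian. Every other bad loop joins two distinct generators, and its homology class is, up to sign, the difference of their Alexander gradings. By hypothesis the differential vanishes, and $\widehat{HFK}(K)$ has rank at most one in each Alexander grading [OS2]. So these classes are nonzero.

The L-space slopes form the interval [2g(K)−1,∞] (see [RR]). Apply Proposition 4. ∎

## 7. Proof of Theorem B

The division into two cases below follows Nie's property (D) [N1], whose idea is also used in [CL].

Let K be the component T(2,2n+1). The link is a cyclic sequence of *blocks*: 2n+1 crossings and k ring tangles. Write (x,y) for the Wirtinger meridians of K entering a block, and (x′,y′) for those leaving it. The product z = xy = x′y′ is the same for all blocks.

Along each strand, the meridian changes by a conjugation w ↦ gwg⁻¹. The table lists these, with μ the meridian of the ring.

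| Block | Strand | Conjugator g |
|---|---|---|
| crossing | x to y′ | 1 |
| crossing | y to x′ | x |
| ring | x to x′ | xμx⁻¹ |
| ring | y to y′ | μ⁻¹ |

The longitude of a ring is λ = (y′)⁻¹x.

Let m be the meridian x entering a fixed block, and let l be the corresponding preferred longitude of K. The product of the conjugators around K, with later factors on the left, is the blackboard longitude lm²ⁿ⁺¹.

Suppose a ring has slope p/q, with p ≥ q ≥ 1. In the surgered group, μ = d^q and λ = d^{−p} for some element d. Put a = q ≥ 1 and b = p−q ≥ 0. Then

$$\mu=d^a,\qquad y=d^a x d^b,\qquad y'=xd^{a+b}.\tag{3}$$

Suppose the surgered group is LO. Then it acts on ℝ by increasing homeomorphisms with no global fixed point.

### Case 1: m has a fixed point

The surgery relation shows that l fixes the same point. Transport this point around K using the conjugators. We get a cyclic sequence of points, each fixed by the meridian of its strand.

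We claim that the successor of each point s lies in the closed interval with endpoints s and zs. There are three possibilities.

- At a crossing, the successor is s or xs. In the second case ys = s, so xs = zs.
- On the x-strand of a ring, xs = s. By (3) the successor is $xd^as=zd^{-b}s$. If ds ≥ s, this lies in [s,zs]. If ds ≤ s, it lies in [zs,s].
- On the y-strand of a ring, ys = s and zs = xs. The successor is $d^{-a}s=xd^bs$. If ds ≤ s, this lies in [s,zs]. If ds ≥ s, it lies in [zs,s].

If z fixes the initial point, the sequence is constant. The point is then fixed by every x, y and μ, so it is a global fixed point. This is a contradiction.

Otherwise the whole sequence lies in one component of ℝ∖Fix(z), and it moves monotonically in the direction of z. It moves strictly at the under-strand of each crossing block. So it cannot be cyclic, again a contradiction.

### Case 2: m has no fixed point

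Reversing ℝ if necessary, assume that m moves every point up. The same then holds for all its conjugates.

The image of the peripheral subgroup of K is cyclic and acts freely. So there is an increasing homeomorphism θ of ℝ with θ∘m = θ+1 and θ∘l = θ−r₀.

Transport θ along K, precomposing with g⁻¹ at each conjugator g. At the entrance to each block we get coordinates ξ and η with ξ∘x = ξ+1 and η∘y = η+1. A full circuit of K adds r₀−(2n+1) to θ.

Put S(s) = ξ(zs)+η(s) = ξ(ys)+η(ys). Define S′ in the same way at the exit of the block. In one circuit of the blocks, the two strands together traverse K once. Hence

$$\sum_{\text{blocks}}(S'-S)=r_0-(2n+1).$$

At a crossing, ξ′ = η∘x⁻¹ and η′ = ξ. Therefore S′−S = −δ, where

$$\delta(s)=\xi(ys)-\xi(s)>0 .$$

At a ring, (3) gives $\xi'(zs)=\xi(d^bs)+2$ and $\eta'(s)=\eta(d^as)$. Therefore S′−S = 2−δ₁−δ₂, where

$$\delta_1(s)=\xi(ys)-\xi(d^bs),\qquad \delta_2(s)=\eta(ys)-\eta(d^as).$$

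Both are positive. Indeed, $ys>s$ and $ys=d^axd^bs>d^{a+b}s$, while $d^as$ and $d^bs$ lie between $s$ and $d^{a+b}s$.

We now have 2n+1+2k ≥ 3 positive continuous functions. Their sum is

$$2n+1+2k-r_0\le 2 .$$

So the closed sets on which the individual functions are at least 1 are pairwise disjoint. Explicitly, these sets are

$$\begin{aligned}
\{\delta\ge1\}&=\{s: ys\ge xs\},\\
\{\delta_1\ge1\}&=\{s: ys\ge xd^bs\}=\{s: d(xd^bs)\ge xd^bs\},\\
\{\delta_2\ge1\}&=\{s: ds\le s\}.
\end{aligned}$$

They also cover ℝ. If s lay in none of them, we would have ys < xs = y′s at each crossing, and

$$ys<xd^bs<xd^{a+b}s=y's$$

at each ring. Then ys would increase strictly around the cycle of blocks, which is absurd.

Since ℝ is connected, one of these sets is ℝ and all the others are empty. For a ring, {δ₁ ≥ 1} is empty exactly when d < id pointwise, and {δ₂ ≥ 1} is empty exactly when d > id pointwise. So the two sets of a ring cannot both be empty. It follows that k = 1, that the sets of all the crossings are empty, and that d < id or d > id.

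If d > id, then

$$x'=xd^a(xd^{-a}x^{-1})<xd^a\le y'.$$

So the set of the crossing just after the ring is ℝ, a contradiction.

If d < id, then y < x by (3). Let (x₋,y₋) enter the crossing just before the ring. Then y = x₋ and x = x₋y₋x₋⁻¹, so x₋ < y₋. The set of that crossing is ℝ, again a contradiction. ∎
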